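\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\title{Laughlin States on K\"ahler Manifolds, Incompressibility and Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

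\begin{abstract}
We determine the macroscopic particle densities of the Laughlin phase on a projective manifold of any dimension. They solve a Monge-Amp\`ere obstacle problem, and all of them are produced by uncorrelated quasi-holes. We also prove the sharp incompressibility bound, which on surfaces holds for every ground state of Haldane's interaction. From dimension two on, the Laughlin phase does not reach all the densities that this bound allows.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Laughlin's explanation of the fractional quantum Hall effect \cite{Laughlin} rests on the wave function $\prod_{i<j}(z_i-z_j)^m$ and on the claim that it describes an incompressible liquid. The precise form of this claim concerns the \emph{Laughlin phase}, which consists of all products of Laughlin's function with a holomorphic function $F(z_1,\ldots,z_N)$. After work of Rougerie and Yngvason \cite{RY1}, Lieb, Rougerie and Yngvason \cite{LRY} proved that no choice of $F$ raises the density above $1/m$ times that of the filled Landau level. Moreover, the least energy in an external potential is asymptotically attained by the uncorrelated factors $F=\prod f(z_i)$, see \cite{RY2}. Olgiati and Rougerie \cite{OR} extended this to long-range interactions.

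Quantum Hall liquids in higher dimensions were proposed by Zhang and Hu \cite{ZH}, and on complex projective spaces by Karabali and Nair \cite{KN}. There the Vandermonde determinant is replaced by a Slater determinant of holomorphic sections. These liquids are also described as incompressible, but the proofs just mentioned do not apply to them. Those proofs treat $\log|\prod(z_i-z_j)|$ as a Coulomb energy, and in higher dimension the logarithm of the determinant is not a sum of pair interactions. For $F=1$ and a fixed weight, the limit density is known from the work of Berman, Boucksom and Witt Nystr\"om \cite{BBW,BermanLDP}. As far as we know, nothing has been proved for general $F$ in complex dimension two or more.

We settle the incompressibility problem for the Laughlin phase, at the macroscopic scale, in every dimension. In fact we identify the whole set of limit densities (Theorem~\ref{ThmPhase}). We do the same for a larger class of states, which on a complex surface contains all ground states of Haldane's interaction \cite{Haldane} (Theorem~\ref{ThmBound}). The two sets agree on Riemann surfaces and differ in all higher dimensions (Theorem~\ref{ThmCompare}).

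\subsection{Setup}
Let $X$ be a connected projective manifold of dimension $n$. Fix an integer $m\geq 1$ and ample line bundles $L$ and $L'$, and put
$$\Lambda=mL+L'$$
in additive notation. The bundle $L$ will carry the determinant and $L'$ the factor $F$. We give $\Lambda$ a smooth Hermitian metric whose curvature $\Theta$, the magnetic field, is a K\"ahler form. We also choose a metric on $L$ with K\"ahler curvature $\omega$. The induced metric on $L'$ has curvature $\eta=\Theta-m\omega$, which need not be positive. Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $V=\int_X\omega^n$, and let $\mu_0$ be a smooth positive volume form of mass one.

We write $\M_1(X)$ for the compact space of probability measures on $X$, metrized by the Wasserstein distance $W_1$. For an $\omega$-plurisubharmonic ($\omega$-psh) function $u$ in the finite energy class $\cE^1$, recalled in Section~\ref{SectPrel}, put
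$$\MA(u)=V^{-1}(\omega+dd^cu)^n\in\M_1(X).$$

\begin{definition}
Let $\cA$ be the set of $\mu\in\M_1(X)$ for which there are $u\in\cE^1$ and an $\eta$-psh function $v$ such that
\begin{equation}\label{EqObstacle}
\MA(u)=\mu,\qquad mu+v\leq 0\ \text{ on }X,\qquad mu+v=0\quad\mu\text{-almost everywhere}.
\end{equation}
Let $\cB$ be the set of $\mu\in\M_1(X)$ such that
$$\mu\leq\sigma:=\frac{\Theta^n}{m^nV}.$$
\end{definition}

Since $L'$ is ample, $\sigma(X)>1$.

\subsection{The States and their Point Processes}
For large $k$ let $N=N_k=\dim H^0(X,kL)$, so that $N\sim k^nV/n!$. A \emph{state} at level $k$ is a non-zero section $\Psi\in H^0(X^N,(k\Lambda)^{\boxtimes N})$. It defines the probability measure
$$\mu_\Psi=\norm{\Psi}^2\mu_0^{\otimes N}\Big/\int_{X^N}\norm{\Psi}^2d\mu_0^{\otimes N}.$$
We denote by $\Gamma_\Psi$ the law under $\mu_\Psi$ of the empirical measure
$$\delta(x)=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad x=(x_1,\ldots,x_N).$$
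The lowest Landau level $H^0(X,k\Lambda)$ has asymptotic density of states $k^n\Theta^n/n!$. Thus $\mu\in\cB$ says that the particle density $N\mu$ fills at most the fraction $m^{-n}$ of this level, everywhere on $X$.

Let $s_1,\ldots,s_N$ be an orthonormal basis of $H^0(X,kL)$ with respect to $\mu_0$, and put $D_k(x)=\det(s_i(x_j))$. We consider three classes of states.
\begin{itemize}
\item The \emph{Laughlin phase} $\cL_k$ consists of the states $D_k^mF$ with $F$ in $H^0(X^N,(kL')^{\boxtimes N})$. If $F=\prod_if(x_i)$ for some $f\in H^0(X,kL')$, we speak of a \emph{quasi-hole state}.
\item The class $\cZ_k$ of \emph{zero modes} consists of the states that vanish to order at least $m$ along every diagonal $\{x_i=x_j\}$. These are the ground states of Haldane's interaction.
\item Let $d_M$ be the least total degree of $M$ distinct monomials in $n$ variables. The class $\cC_k$ of \emph{clustering states} consists of the states with the following property. As a function of any $M$ of the variables, the others being fixed, $\Psi$ vanishes to order at least $md_M$ at each point $(a,\ldots,a)$.
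\end{itemize}
We have $\cL_k\subset\cZ_k\cap\cC_k$. If $n\leq2$, then also $\cZ_k\subset\cC_k$ (Lemma~\ref{LemmaInclusions}).

No symmetry is imposed on the states. All those that we construct are symmetric for even $m$ and antisymmetric for odd $m$, so the results are unchanged if one prescribes the statistics in this way.

\subsection{Main Results}
We say that classes of states $\cS_k$ \emph{concentrate} on a set $\mathcal K\subset\M_1(X)$ if for every open $U\supset\mathcal K$ there is $c>0$ such that
$$\Gamma_\Psi(\M_1(X)\setminus U)\leq e^{-ckN}$$
for all large $k$ and all $\Psi\in\cS_k$.

\begin{theorem}\label{ThmPhase}
The set $\cA$ is compact, and the Laughlin phase $\cL_k$ concentrates on it. Conversely, for every $\mu\in\cA$ there are quasi-hole states $\Psi_k\in\cL_k$ such that $\Gamma_{\Psi_k}\to\delta_\mu$ weakly.
\end{theorem}

So, whatever correlations are built into $F$, they produce no density that a product of one-particle factors could not produce. The next result is the incompressibility bound.

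\begin{theorem}\label{ThmBound}
The classes $\cC_k$ concentrate on $\cB$. In particular $\cA\subset\cB$, and for $n\leq2$ the zero modes $\cZ_k$ concentrate on $\cB$. Conversely, for every $\mu\in\cB$ there are $\Psi_k\in\cC_k\cap\cZ_k$ such that $\Gamma_{\Psi_k}\to\delta_\mu$ as $k\to\infty$ through multiples of $m$.
\end{theorem}

\begin{theorem}\label{ThmCompare}
\begin{enumerate}
\item For every $n$, the set $\cA$ contains a measure $1_D\,\sigma$ with $D$ compact. Hence the constant $m^{-n}$ is sharp already for quasi-hole states.
\item If $n=1$, then $\cA=\cB$.
\item If $n\geq2$, then no $\mu\in\cA$ coincides with $\sigma$ on a neighbourhood of a compact complex curve. In particular $\cA\neq\cB$.
\end{enumerate}
\end{theorem}

These theorems determine the least energy under any continuous mean field perturbation, such as a potential together with a long-range interaction.

\begin{corollary}\label{CorEnergy}
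Let $\mathcal V$ be a continuous function on $\M_1(X)$. Then
$$\lim_{k\to\infty}\ \inf_{\Psi\in\cL_k}\int\mathcal V\,d\Gamma_\Psi=\min_{\cA}\mathcal V,$$
and the limit is the same if the infimum is restricted to quasi-hole states. If $n\leq2$, then the infimum over $\cZ_k$ tends to $\min_{\cB}\mathcal V$ as $k\to\infty$ through multiples of $m$. If $n\geq2$, there is a smooth function $q$ such that $\min_\cA\mathcal V>\min_\cB\mathcal V$ for $\mathcal V(\mu)=\int q\,d\mu$.
\end{corollary}

On a complex surface, therefore, a suitable trap favours ground states outside the Laughlin phase, by an energy proportional to $N$.

\begin{remark}
Our statements are macroscopic and concern compact manifolds, whereas the planar bound in \cite{LRY} also reaches mesoscopic scales. For $n\geq3$ we make no claim about arbitrary zero modes. The inclusion $\cZ_k\subset\cC_k$ for $n=2$ relies on Haiman's polygraph theorem \cite{Haiman}, which fails in higher dimension \cite{Ercan}.
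\end{remark}

\subsection{Outline}
\paragraph{Reduction to Zero Temperature}
The measure $\mu_\Psi$ lives on configurations where $\norm\Psi$ is almost maximal (Section~\ref{SectPeak}). It is therefore enough to find the limits of such configurations. When $F=1$ they are the asymptotically Fekete configurations of \cite{BBW}.

\paragraph{The Mean Energy}
The main difficulty is that $\log\norm{D_k}$ is singular and is not determined by the empirical measure. In Section~\ref{SectMean} we displace each particle slightly, at random. The averaged function is Lipschitz for $W_1$ uniformly in $k$, so its values can be read off from Fekete configurations. Equicontinuous Hamiltonians are identified through their zero temperature limit in a similar way in \cite[Section~3]{Hultgren}. The sub-mean inequality in \cite{BermanGibbs} is another way to handle such singularities.

\paragraph{The Monge-Amp\`ere Equation}
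In Section~\ref{SectPhase} we move each particle independently, according to a law of its own. Plurisubharmonicity bounds the resulting loss in $\log\norm F$, regardless of what $F$ is. We choose the laws by a minimax argument, and the dual variables converge to a solution $(u,v)$ of \eqref{EqObstacle}. The duality used is a variant of that between envelopes and Jensen measures \cite{Edwards}. For Coulomb gases, the sub-mean property is used to discard an unknown factor in \cite{LRY}, and averaging of particles is used in \cite{Thoma}.

\paragraph{Theorems \ref{ThmBound} and \ref{ThmCompare}}
The density bound comes from dilating all the particles in a small ball and applying the Schwarz lemma. Its converse comes from freezing part of a Fekete configuration. Both are in Section~\ref{SectBound}. Section~\ref{SectCompare} compares $\cA$ with $\cB$.

\section{Preliminaries: Pluripotential Theory and Fekete Points}\label{SectPrel}
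This section collects the known results that we use. Throughout, $C$ denotes constants that depend only on the fixed data.

\subsection{Quasi-Plurisubharmonic Functions}
For $\theta\in\{\omega,\eta,\Theta\}$, let $\PSH(\theta)$ be the set of $\theta$-psh functions that are not identically $-\infty$. The following facts can be found in \cite{GZ}.

The subset where $\sup w=0$ is compact in $L^1$. If $w\in\PSH(\theta)$ is non-positive almost everywhere on an open set, then it is non-positive everywhere on that set. The class of $\theta$ is K\"ahler, so every $w\in\PSH(\theta)$ is a decreasing limit of smooth, strictly $\theta$-psh functions.

If $w_j\to w$ in $L^1$ within $\PSH(\theta)$, then Hartogs' lemma gives $w_j\leq\chi+o(1)$ uniformly, for every continuous $\chi\geq w$. Consequently,
\begin{equation}\label{EqHartogs}
\limsup_j\int w_j\,d\mu_j\leq\int w\,d\mu\qquad\text{whenever }\mu_j\to\mu\text{ in }\M_1(X).
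\end{equation}

\subsection{The Energy}
For bounded $u\in\PSH(\omega)$ put
$$\cE(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,(\omega+dd^cu)^j\wedge\omega^{n-j}.$$
Extend $\cE$ to $\PSH(\omega)$ by decreasing limits, and let $\cE^1=\{\cE>-\infty\}$. The functional $\cE$ is concave, non-decreasing and upper semicontinuous in $L^1$. It satisfies
$$\cE(u+c)=\cE(u)+c,\qquad \cE(u)\leq V^{-1}\int_Xu\,\omega^n.$$
The energy of $\mu\in\M_1(X)$ is
\begin{equation}\label{EqEnergy}
E(\mu)=\sup_{u\in\cE^1}\Big(\cE(u)-\int u\,d\mu\Big)\in[0,\infty].
\end{equation}

\begin{theorem}[\cite{BBGZ}, \cite{GZ}]\label{ThmVar}
We have $E(\mu)<\infty$ if and only if $\mu=\MA(u)$ for some $u\in\cE^1$. In that case all functions in $\cE^1$ are $\mu$-integrable, and $u\in\cE^1$ attains the supremum in \eqref{EqEnergy} if and only if $\MA(u)=\mu$. If $u_j\in\cE^1$ decrease to $u\in\cE^1$, then $\MA(u_j)\to\MA(u)$ and $E(\MA(u_j))\to E(\MA(u))$.
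\end{theorem}

For $f\in C(X)$, let $Pf$ be the largest $\omega$-psh function below $f$, and put $\cP(f)=\cE(Pf)$. The functional $\cP$ is concave and continuous. We have
\begin{equation}\label{EqLegendre}
E(\mu)=\sup_{f\in C(X)}\Big(\cP(f)-\int f\,d\mu\Big).
\end{equation}
Indeed, $Pf\leq f$ gives one inequality. The other follows by letting smooth $\omega$-psh functions $f$ decrease to a given $u\in\cE^1$. In particular $E$ is lower semicontinuous.

\subsection{Fekete Points}
Put
$$H(x)=\frac1k\log\norm{D_k(x)}^2.$$
This function is symmetric. In each variable it is $\omega$-psh or identically $-\infty$.

\begin{theorem}[\cite{BB}, \cite{BBW}]\label{ThmFekete}
For every $f\in C(X)$,
$$\lim_{k\to\infty}\frac1N\max_{x\in X^N}\Big(H(x)-\sum_if(x_i)\Big)=-\cP(f).$$
If $x^{(k)}$ attains the maximum up to $o(N)$, then $\delta(x^{(k)})\to\MA(Pf)$.
\end{theorem}

We will also apply this with $(\Lambda,\Theta)$ in place of $(L,\omega)$. Theorem~\ref{ThmFekete} and \eqref{EqLegendre} give
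\begin{equation}\label{EqUpper}
\limsup_k\frac1NH(x^{(k)})\leq-E(\mu)\qquad\text{whenever }\delta(x^{(k)})\to\mu.
\end{equation}

\section{Peak Configurations and the Mean Energy}

\subsection{Reduction to Zero Temperature}\label{SectPeak}
\begin{definition}
A measure $\mu$ is a \emph{peak limit} of the classes $\cS_k$ if, along some sequence $k\to\infty$, there are $\Psi_k\in\cS_k$ and $x^{(k)}\in X^N$ such that $\delta(x^{(k)})\to\mu$ and
\begin{equation}\label{EqPeak}
\log\norm{\Psi_k(x^{(k)})}^2\geq\max_{X^N}\log\norm{\Psi_k}^2-o(kN).
\end{equation}
\end{definition}

\begin{lemma}\label{LemmaPeak}
If all peak limits of $\cS_k$ lie in $\mathcal K$, then $\cS_k$ concentrates on $\mathcal K$.
\end{lemma}
\begin{proof}
Let $U\supset\mathcal K$ be open. There is $\eps>0$ such that, for all large $k$ and all $\Psi\in\cS_k$,
$$\norm{\Psi(x)}^2\geq e^{-\eps kN}\max\norm\Psi^2\quad\Longrightarrow\quad\delta(x)\in U.$$
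Otherwise the compact complement of $U$ would contain a peak limit.

The sub-mean inequality on balls of radius $k^{-1/2}$ gives $\max\norm s^2\leq Ck^n\int\norm s^2d\mu_0$ for $s\in H^0(X,k\Lambda)$. Applying it in each variable, we get
$$\max\norm\Psi^2\leq(Ck^n)^N\int\norm\Psi^2d\mu_0^{\otimes N}.$$
Hence $\Gamma_\Psi(\M_1(X)\setminus U)\leq(Ck^n)^Ne^{-\eps kN}$, which is at most $e^{-\eps kN/2}$ for large $k$.
\end{proof}

\subsection{A Lower Bound for the Mean Energy}\label{SectMean}
Choose a finite partition of unity $(\chi_a)$, with $\chi_a$ compactly supported in a chart $z_a$. Let $\rho_\eps$ be a smooth radial probability density on $\C^n$ supported in $\{|\xi|<\eps\}$. For small $\eps$, put
$$K_\eps w(x)=\sum_a\chi_a(x)\int w\big(z_a^{-1}(z_a(x)+\xi)\big)\rho_\eps(\xi)\,d\xi.$$
This is a Markov operator with a smooth kernel. If $w$ lies in $\PSH(\omega)$ or $\PSH(\eta)$, then $w+C|z_a|^2$ is psh near the support of $\chi_a$. Therefore
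\begin{equation}\label{EqSubmean}
K_\eps w\geq w-C\eps^2.
\end{equation}
Moreover, $K_\eps$ fixes constants and $w-\sup w$ is bounded in $L^1$. So $K_\eps w$ is Lipschitz, with a constant $C_\eps$ that does not depend on $w$.

We write $K_\eps^{\otimes N}$ for the operator that applies $K_\eps$ in each of the $N$ variables.

\begin{lemma}\label{LemmaMean}
Along a sequence $k\to\infty$, let $\nu_1,\ldots,\nu_N\in\M_1(X)$ depend on $k$. Assume that $\frac1N\sum_i\nu_i\to\nu$ and $E(\nu)<\infty$. Then
$$\liminf_k\frac1N\int K_\eps^{\otimes N}H\ d(\nu_1\otimes\cdots\otimes\nu_N)\geq-E(\nu)-C\eps^2.$$
\end{lemma}
\begin{proof}
The function $h=K_\eps^{\otimes N}H$ is finite, since $H$ is integrable. Using \eqref{EqSubmean} in one variable at a time, we get $h\geq H-CN\eps^2$.

Almost every one-variable slice of $H$ belongs to $\PSH(\omega)$, so $h$ is $C_\eps$-Lipschitz in each variable. It is also symmetric. The distance $W_1$ between two empirical measures of $N$ points is attained by a permutation, and hence
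\begin{equation}\label{EqLip}
|h(y)-h(y')|\leq NC_\eps W_1(\delta(y),\delta(y')).
\end{equation}

Write $\nu=\MA(u)$, and let $u_j$ be smooth $\omega$-psh functions decreasing to $u$. Fix $j$, and let $y'$ attain the maximum in Theorem~\ref{ThmFekete} for $f=u_j$. Then $\delta(y')\to\MA(u_j)$, and
$$\frac1NH(y')\to\int u_j\MA(u_j)-\cE(u_j)=-E(\MA(u_j)).$$

Now let $y$ have law $\nu_1\otimes\cdots\otimes\nu_N$. For continuous $g$, the variance of $\int g\,d\delta(y)$ is $O(1/N)$. So $W_1(\delta(y),\nu)\to0$ in mean. By \eqref{EqLip}, the lower limit in the statement is at least
$$-E(\MA(u_j))-C\eps^2-C_\eps W_1(\nu,\MA(u_j)).$$
Let $j\to\infty$ with $\eps$ fixed, and use Theorem~\ref{ThmVar}.
\end{proof}

\section{The Laughlin Phase and its Relation to Monge-Amp\`ere Equations}\label{SectPhase}

\subsection{A Duality Lemma}
For $a\in X$ and $\nu\in\M_1(X)$, put
$$\gamma(a,\nu)=\inf\Big\{\int w\,d\nu-w(a):\ w\in\PSH(\eta)\cap C(X)\Big\}.$$
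Testing with one fixed $w$ shows that $\gamma\leq C$. By decreasing approximation,
\begin{equation}\label{EqJensen}
\int w\,d\nu\geq w(a)+\gamma(a,\nu)
\end{equation}
holds for all $w\in\PSH(\eta)$. It also holds for $w\equiv-\infty$.

Call $(u,v)\in\cE^1\times\PSH(\eta)$ a \emph{subsolution} if $mu+v\leq0$, and put
$$J_\mu(u,v)=-\int v\,d\mu-m\cE(u).$$
Replacing $(u,v)$ by $(u-c/m,v+c)$ does not change $J_\mu$, so we can always normalize by $\sup v=0$. Then
\begin{equation}\label{EqBounds}
\cE(u)\leq\frac1V\int u\,\omega^n\leq-\frac1{mV}\int v\,\omega^n\leq C,\qquad J_\mu(u,v)\geq-C.
\end{equation}

\begin{lemma}\label{LemmaDual}
For every $x\in X^N$ there are $\nu_1,\ldots,\nu_N\in\M_1(X)$, with average $\bar\nu$, such that
$$\frac1N\sum_i\gamma(x_i,\nu_i)-mE(\bar\nu)\geq\inf J_{\delta(x)}.$$
The infimum is taken over all subsolutions.
\end{lemma}
\begin{proof}
For $\nu_i\in\M_1(X)$, $f\in C(X)$ and $w_i\in\PSH(\eta)\cap C(X)$, consider
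$$\Phi=\frac1N\sum_i\Big(\int(w_i+mf)\,d\nu_i-w_i(x_i)\Big)-m\cP(f).$$
This is continuous and affine in $(\nu_i)$, which ranges over a compact convex set. It is continuous and convex in $(f,(w_i))$. By the minimax theorem \cite{Sion},
$$\max_{(\nu_i)}\ \inf_{f,(w_i)}\Phi=\inf_{f,(w_i)}\ \max_{(\nu_i)}\Phi.$$
By \eqref{EqLegendre}, the inner infimum on the left is $\frac1N\sum_i\gamma(x_i,\nu_i)-mE(\bar\nu)$. The inner maximum on the right is
\begin{equation}\label{EqInner}
\frac1N\sum_i\big(c_i-w_i(x_i)\big)-m\cP(f),\qquad c_i=\max_X(w_i+mf).
\end{equation}
Put $v=\max_i(w_i-c_i)$ and $u=Pf$. Then $v$ is $\eta$-psh and $v\leq-mf\leq-mu$, so $(u,v)$ is a subsolution. Since $v(x_i)\geq w_i(x_i)-c_i$, the quantity \eqref{EqInner} is at least $J_{\delta(x)}(u,v)$.
\end{proof}

\subsection{The Peak Limits}
\begin{proposition}\label{PropIn}
Every peak limit of $\cL_k$ belongs to $\cA$.
\end{proposition}
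\begin{proof}
Let $\Psi_k=D_k^mF_k$ and $x=x^{(k)}$ satisfy \eqref{EqPeak}, with $\delta(x)\to\mu$. Put $G=\frac1k\log\norm{F_k}^2$. In each variable, $G$ is $\eta$-psh or identically $-\infty$. By \eqref{EqPeak}, $H(x)$ and $G(x)$ are finite, and
\begin{equation}\label{EqAlmost}
mH(x)+G(x)\geq\max(mH+G)-o(N).
\end{equation}

\emph{Step 1: the limiting subsolution.}
Take $\nu_1,\ldots,\nu_N$ from Lemma~\ref{LemmaDual}. Let $\bar\nu_k$ be their average, and put $g_k=\frac1N\sum_i\gamma(x_i,\nu_i)$. Choose a subsolution $(u_k,v_k)$ with $\sup v_k=0$ such that
\begin{equation}\label{EqChoice}
g_k-mE(\bar\nu_k)\geq J_k-\frac1k,\qquad J_k:=J_{\delta(x)}(u_k,v_k).
\end{equation}
We have $g_k\leq C$, $E\geq0$ and $J_k\geq-C$. So $g_k$, $E(\bar\nu_k)$ and $J_k$ are all bounded. As $v_k\leq0$, it follows that $\cE(u_k)\geq-C$. By \eqref{EqBounds}, the integrals $\int u_k\,\omega^n$ are then bounded.

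Passing to a subsequence, we may assume that $\bar\nu_k\to\nu$, and that $u_k\to u$ and $v_k\to v$ in $L^1$. By semicontinuity, $u\in\cE^1$ and
\begin{equation}\label{EqLsc}
E(\nu)\leq\liminf_kE(\bar\nu_k)<\infty.
\end{equation}
The $\Theta$-psh function $mu+v$ is non-positive almost everywhere, hence everywhere. So $(u,v)$ is a subsolution. By \eqref{EqHartogs} and the upper semicontinuity of $\cE$,
\begin{equation}\label{EqJlim}
\liminf_kJ_k\geq J_\mu(u,v).
\end{equation}

\emph{Step 2: moving the particles.}
Let $\pi=\nu_1\otimes\cdots\otimes\nu_N$. Apply first \eqref{EqSubmean} and then \eqref{EqJensen}, one variable at a time. Fubini's theorem applies because $G$ is bounded above. We obtain
$$\int K_\eps^{\otimes N}G\,d\pi\geq\int G\,d\pi-CN\eps^2\geq G(x)+Ng_k-CN\eps^2.$$
By Lemma~\ref{LemmaMean} and \eqref{EqLsc},
$$\frac1N\int K_\eps^{\otimes N}H\,d\pi\geq-E(\bar\nu_k)-C\eps^2-o(1).$$
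The maximum in \eqref{EqAlmost} is at least $\int K_\eps^{\otimes N}(mH+G)\,d\pi$. We insert the last two estimates in \eqref{EqAlmost}. The term $G(x)$ cancels, and \eqref{EqChoice} gives
$$\frac mNH(x)\geq g_k-mE(\bar\nu_k)-C\eps^2-o(1)\geq J_k-C\eps^2-o(1).$$
Let $k\to\infty$ and then $\eps\to0$. By \eqref{EqUpper} and \eqref{EqJlim},
\begin{equation}\label{EqKey}
-mE(\mu)\geq-\int v\,d\mu-m\cE(u).
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{EqKey}, $E(\mu)<\infty$ and $v$ is $\mu$-integrable. By Theorem~\ref{ThmVar}, so is $u$. Thus \eqref{EqKey} can be written as
$$m\Big(E(\mu)-\cE(u)+\int u\,d\mu\Big)+\int-(mu+v)\,d\mu\leq0.$$
Both terms are non-negative, so both vanish. The vanishing of the first gives $\MA(u)=\mu$, by Theorem~\ref{ThmVar}. The vanishing of the second gives $mu+v=0$ almost everywhere for $\mu$. This is \eqref{EqObstacle}.
\end{proof}

\begin{proposition}\label{PropOut}
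For every $\mu\in\cA$ there is a sequence of quasi-hole states $\Psi_k$ whose only peak limit is $\mu$.
\end{proposition}
\begin{proof}
Let $(u,v)$ be as in \eqref{EqObstacle}. Suppose first that $w$ is smooth and strictly $\eta$-psh. By \cite{SZ}, there are sections of $kL'$ whose zero currents, divided by $k$, converge to $\eta+dd^cw$. After scaling the sections, their potentials converge to $w$ in $L^1$. Let $w$ decrease to $v$ and take a diagonal sequence. We obtain non-zero $f_k\in H^0(X,kL')$ with
$$v_k:=\frac1k\log\norm{f_k}^2\to v\quad\text{in }L^1.$$
Put $\Psi_k=D_k^m\prod_if_k(x_i)$ and
$$T_k(x)=\frac1{kN}\log\norm{\Psi_k(x)}^2=\frac mNH(x)+\int v_k\,d\delta(x).$$

We have $\max T_k\geq\int K_\eps^{\otimes N}T_k\,d\mu^{\otimes N}$. Also $K_\eps v_k\to K_\eps v$ uniformly, and $K_\eps v\geq v-C\eps^2$. Apply Lemma~\ref{LemmaMean} with all $\nu_i=\mu$, and let $\eps\to0$. This gives
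$$\liminf_k\max T_k\geq-mE(\mu)+\int v\,d\mu=-m\cE(u).$$
For the equality we used \eqref{EqObstacle} and Theorem~\ref{ThmVar}.

Let $\mu'$ be a peak limit. By \eqref{EqUpper} and \eqref{EqHartogs},
$$-m\cE(u)\leq-mE(\mu')+\int v\,d\mu'.$$
So $E(\mu')<\infty$. Since $v\leq-mu$, we also get $E(\mu')\leq\cE(u)-\int u\,d\mu'$. Theorem~\ref{ThmVar} now gives $\mu'=\MA(u)=\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmPhase}}
\begin{proof}[Proof of Theorem \ref{ThmPhase}]
Concentration on $\cA$ follows from Proposition~\ref{PropIn} and Lemma~\ref{LemmaPeak}. The converse follows from Proposition~\ref{PropOut} and Lemma~\ref{LemmaPeak}, applied with $\cS_k=\{\Psi_k\}$.

It remains to show that $\cA$ is closed. Let $\mu_j\in\cA$ converge to $\mu$. By Proposition~\ref{PropOut}, there are $k_j\to\infty$ and states in $\cL_{k_j}$ whose norms attain their maxima at points $x^{(k_j)}$ with $W_1(\delta(x^{(k_j)}),\mu_j)<1/j$. So $\mu$ is a peak limit of $\cL_k$, and $\mu\in\cA$ by Proposition~\ref{PropIn}.
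\end{proof}

\section{Incompressibility}\label{SectBound}

\subsection{Vanishing on Clusters}
Consider polynomials in $z_1,\ldots,z_M\in\C^n$. Let $I_{ij}$ be the ideal of $\{z_i=z_j\}$, and let $\mathcal J$ be the ideal generated by the alternating polynomials. In every monomial of an alternating polynomial, the $M$ exponent vectors are distinct. So the non-zero homogeneous elements of $\mathcal J^m$ have degree at least $md_M$. Counting monomials gives
\begin{equation}\label{EqdM}
d_M\sim\frac n{n+1}\,M\,(n!\,M)^{1/n}\qquad\text{as }M\to\infty.
\end{equation}

\begin{theorem}[{\cite[Section~3.8]{Haiman}}]\label{ThmHaiman}
If $n=2$, then $\mathcal J^m=\bigcap_{i<j}I_{ij}^m$ for all $m$ and $M$.
\end{theorem}

For $n=1$ the same identity just expresses divisibility by a power of the Vandermonde determinant.

\begin{lemma}\label{LemmaInclusions}
A state that is the product of a holomorphic section and the $m$-th power of an alternating section lies in $\cZ_k\cap\cC_k$. In particular $\cL_k\subset\cZ_k\cap\cC_k$. If $n\leq2$, then $\cZ_k\subset\cC_k$.
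\end{lemma}
\begin{proof}
Fix all but $M$ of the variables. Expand around $(a,\ldots,a)$, using the same coordinates and the same frame in each factor. The homogeneous terms of an alternating section are alternating, so they have degree at least $d_M$. An alternating section also vanishes on the diagonals. This proves the first statement.

The diagonals are invariant under dilation. So every homogeneous term of a zero mode lies in $\bigcap I_{ij}^m$. For $n\leq2$ this ideal equals $\mathcal J^m$, which proves the last statement.
\end{proof}

\subsection{Dilating a Cluster}
\begin{proposition}\label{PropBound}
Every peak limit of $\cC_k$ belongs to $\cB$.
\end{proposition}
\begin{proof}
Let $\Psi_k\in\cC_k$ and $x=x^{(k)}$ satisfy \eqref{EqPeak}, with $\delta(x)\to\mu$. Around each $a\in X$ there are holomorphic coordinates $z$, defined for $|z|<r_0$, and a frame of $\Lambda$ with squared norm $e^{-\phi}$, where
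$$\phi(z)=|z|^2+O(|z|^3).$$
By compactness, $r_0$ and all implied constants can be taken independent of $a$. For $B=\{|z|<r\}$ we have
\begin{equation}\label{EqBall}
\int_B\Theta^n=r^{2n}(1+O(r)),\qquad\int_B|z|^2\,\Theta^n=\frac n{n+1}r^{2n+2}(1+O(r)).
\end{equation}

Take $r<\min(1,r_0/2)$ with $\mu(\partial B)=0$ and $\mu(B)>0$. Let $z_1,\ldots,z_M$ be the coordinates of the points of $x$ that lie in $B$. Then $M\sim N\mu(B)$. Replace each $z_i$ by $\lambda z_i$, leaving the other points where they are, and let $\psi(\lambda)$ be the value of $\Psi_k$ in the local frames.

The function $\psi$ is holomorphic for $|\lambda|<2$ and vanishes to order at least $md_M$ at $0$. Put $t=r^{1/2}$. By the maximum principle for $\psi(\lambda)/\lambda^{md_M}$, there is $\lambda$ with
$$|\lambda|^2=e^t,\qquad|\psi(\lambda)|^2\geq e^{tmd_M}|\psi(1)|^2.$$
For this $\lambda$,
$$\sum_i\big(\phi(\lambda z_i)-\phi(z_i)\big)\leq(e^t-1)\sum_i|z_i|^2+CMr^3.$$
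The move increases $\log\norm{\Psi_k}^2$ by at most $o(kN)$, by \eqref{EqPeak}. Therefore
$$tmd_M\leq k(e^t-1)\sum_i|z_i|^2+CkMr^3+o(kN).$$
Divide by $tkN$ and let $k\to\infty$. Using \eqref{EqdM} and $N\sim k^nV/n!$, we get
\begin{equation}\label{EqCluster}
\frac{mn}{n+1}\,\mu(B)\,\big(V\mu(B)\big)^{1/n}\leq(1+r^{1/2})\int_B|z|^2d\mu+Cr^{5/2}\mu(B).
\end{equation}
This inequality is trivial when $\mu(B)=0$. So, for each $a$, it holds for all small $r$ outside a countable set.

The right hand side of \eqref{EqCluster} is at most $Cr^2\mu(B)$. Hence $\mu(B)\leq Cr^{2n}$ for all $a$ and all small $r$. It follows that $\mu=\rho\,\Theta^n$ with $\rho$ bounded.

Now let $a$ be a Lebesgue point of $\rho$. Divide \eqref{EqCluster} by $r^{2n+2}$ and let $r\to0$. By \eqref{EqBall},
$$m\rho(a)\,(V\rho(a))^{1/n}\leq\rho(a).$$
Thus $\rho\leq m^{-n}V^{-1}$ almost everywhere, which means that $\mu\leq\sigma$.
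\end{proof}

\subsection{Proof of Theorem \ref{ThmBound}}
\begin{proof}[Proof of Theorem \ref{ThmBound}]
Concentration follows from Proposition~\ref{PropBound} and Lemmas~\ref{LemmaPeak} and~\ref{LemmaInclusions}. By Proposition~\ref{PropOut}, each element of $\cA$ is a peak limit of $\cL_k\subset\cC_k$. So $\cA\subset\cB$.

For the converse, let $\mu\in\cB$ and let $k$ be a multiple of $m$. Let $\widetilde D$ be the determinant of an orthonormal basis of $H^0(X,\frac km\Lambda)$, and let $N'$ be the dimension of this space. Then $N'/N\to\sigma(X)>1$. Let $(y_1,\ldots,y_{N'})$ maximize $\norm{\widetilde D}$. Theorem~\ref{ThmFekete}, for $(\Lambda,\Theta)$ and $f=0$, gives
$$\frac1N\sum_{i=1}^{N'}\delta_{y_i}\to\sigma.$$

Since $\mu\leq\sigma$, we can order the points so that $\frac1N\sum_{i\leq N}\delta_{y_i}\to\mu$. To do this, partition $X$ into finitely many cells $Q$ of small diameter with $\sigma$-null boundaries. Select $N\mu(Q)+o(N)$ points from each cell, $N$ in total. Then let the diameters tend to zero slowly.

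Identify the fibres over $y_{N+1},\ldots,y_{N'}$ isometrically with $\C$, and put
$$\Psi_k(x)=\widetilde D(x_1,\ldots,x_N,y_{N+1},\ldots,y_{N'})^m.$$
This is a state, and it lies in $\cC_k\cap\cZ_k$ by Lemma~\ref{LemmaInclusions}. Moreover $\max\norm{\Psi_k}=\max\norm{\widetilde D}^m$.

Suppose that $x$ satisfies \eqref{EqPeak}. Then $(x,y_{N+1},\ldots,y_{N'})$ maximizes $\log\norm{\widetilde D}^2$ up to $o(kN')$. By Theorem~\ref{ThmFekete},
$$\delta(x)+\frac1N\sum_{i>N}\delta_{y_i}\to\sigma.$$
The second term tends to $\sigma-\mu$, so $\delta(x)\to\mu$. Thus $\mu$ is the only peak limit of $\Psi_k$, and Lemma~\ref{LemmaPeak} finishes the proof.
\end{proof}

\section{Comparison of the Two Sets of Densities}\label{SectCompare}

\subsection{Proof of Theorem \ref{ThmCompare}}
We use Berman's formula \cite{BermanEq}: if $h$ is smooth, then
\begin{equation}\label{EqContact}
\MA(Ph)=V^{-1}\,1_{\{Ph=h\}}\,(\omega+dd^ch)^n.
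\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmCompare}]
(1) Take a non-zero $g\in H^0(X,pL')$ for some $p\geq1$, and put $v=\frac1p\log\norm g^2$. Then $dd^cv=-\eta$ away from the zeros of $g$. The $\omega$-psh functions below $-v/m$ have means bounded above, so they have a common upper bound $C_0$.

Let $\tau$ be smooth and non-decreasing, with $\tau(t)\leq t$ everywhere, $\tau(t)=t$ for $t\leq C_0+1$, and $\tau$ constant for large $t$. Then $h=\tau(-v/m)$ is smooth. Put $u=Ph$ and $D=\{u=h\}$. The set $D=\{u\geq h\}$ is compact.

We have $u\leq h\leq-v/m$, so $u\leq C_0$. Hence $h=-v/m$ near $D$, and there $\omega+dd^ch=\Theta/m$. By \eqref{EqContact}, $\MA(u)=1_D\,\sigma$. The pair $(u,v)$ satisfies \eqref{EqObstacle} for this measure.

(2) Let $n=1$ and $\mu\in\cB$. As $\mu$ has bounded density, the equation $\omega+dd^cu=V\mu$ has a continuous solution. Put $v=-mu$. Then
$$\eta+dd^cv=\Theta-mV\mu\geq0,$$
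so \eqref{EqObstacle} holds. Thus $\cB\subset\cA$, and the reverse inclusion is part of Theorem~\ref{ThmBound}.

(3) Suppose that $(u,v)$ satisfies \eqref{EqObstacle}, and that $\mu=\sigma$ on an open set $\Omega$ containing a compact curve $Y$. Then $mu+v=0$ Lebesgue almost everywhere on $\Omega$. A quasi-psh function is determined by its values almost everywhere, so $mu+v=0$ on all of $\Omega$. Both $u$ and $v$ are upper semicontinuous, so both are continuous on $\Omega$.

On $\Omega$, the positive currents $T=m(\omega+dd^cu)$ and $R=\eta+dd^cv$ thus have continuous potentials. They satisfy $T+R=\Theta$ and $T^n=\Theta^n$. Hence
$$0=\Theta^n-T^n=R\wedge\sum_{j=0}^{n-1}\Theta^j\wedge T^{n-1-j}\geq R\wedge\Theta^{n-1}.$$
So $R=0$ on $\Omega$, and $v$ is smooth there. By Stokes' theorem,
$$L'\cdot Y=\int_Y\eta=-\int_Ydd^cv=0,$$
which contradicts the ampleness of $L'$.

Finally, let $n\geq2$ and choose any curve $Y\subset X$. It has a neighbourhood $\Omega$ with $\sigma(\Omega)<1$. Since $\sigma(X)>1$, some element of $\cB$ equals $\sigma$ on $\Omega$. That element is not in $\cA$.
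\end{proof}

\subsection{Energy in a Trap}
\begin{proof}[Proof of Corollary \ref{CorEnergy}]
The function $\mathcal V$ is bounded and uniformly continuous. So concentration on $\cA$ gives
$$\liminf_k\ \inf_{\Psi\in\cL_k}\int\mathcal V\,d\Gamma_\Psi\geq\min_\cA\mathcal V.$$
The quasi-hole states that Theorem~\ref{ThmPhase} attaches to a minimizer give the opposite inequality. For $\cZ_k$ with $n\leq2$, argue in the same way using Theorem~\ref{ThmBound}.

Let $n\geq2$. Choose a smooth function $q\leq0$ such that $\Omega=\{q<0\}$ contains a compact curve and $\sigma(\Omega)<1$. The minimum of $\int q\,d\mu$ over $\cB$ is $\int q\,d\sigma$. It is attained only by measures that equal $\sigma$ on $\Omega$. By Theorem~\ref{ThmCompare}, none of these lies in $\cA$. Since $\cA$ is a compact subset of $\cB$, the minimum over $\cA$ is strictly larger.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BermanEq} R.~J. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009).

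\bibitem{BermanLDP} R.~J. Berman, \emph{Determinantal point processes and fermions on complex manifolds: large deviations and bosonization}, Comm. Math. Phys. 327 (2014).

\bibitem{BermanGibbs} R.~J. Berman, \emph{Large deviations for Gibbs measures with singular Hamiltonians and emergence of K\"ahler-Einstein metrics}, Comm. Math. Phys. 354 (2017).

\bibitem{BB} R.~J. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).

\bibitem{BBGZ} R.~J. Berman, S. Boucksom, V. Guedj and A. Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013).

\bibitem{BBW} R.~J. Berman, S. Boucksom and D. Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011).

\bibitem{Edwards} D.~A. Edwards, \emph{Choquet boundary theory for certain spaces of lower semicontinuous functions}, in: Function Algebras, Scott-Foresman, 1966.

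\bibitem{Ercan} E. Ercan, \emph{Counterexamples to Haiman's conjectures in every dimension greater than two}, arXiv:2611.41207.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge-Amp\`ere Equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{Haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem{Haldane} F.~D.~M. Haldane, \emph{Fractional quantization of the Hall effect: a hierarchy of incompressible quantum fluid states}, Phys. Rev. Lett. 51 (1983).

\bibitem{Hultgren} J. Hultgren, \emph{Permanental point processes on real tori, theta functions and Monge-Amp\`ere equations}, Ann. Fac. Sci. Toulouse Math. 28 (2019).

\bibitem{KN} D. Karabali and V.~P. Nair, \emph{Quantum Hall effect in higher dimensions}, Nuclear Phys. B 641 (2002).

\bibitem{Laughlin} R.~B. Laughlin, \emph{Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. 50 (1983).

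\bibitem{LRY} E.~H. Lieb, N. Rougerie and J. Yngvason, \emph{Local incompressibility estimates for the Laughlin phase}, Comm. Math. Phys. 365 (2019).

\bibitem{OR} A. Olgiati and N. Rougerie, \emph{Stability of the Laughlin phase against long-range interactions}, Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{RY1} N. Rougerie and J. Yngvason, \emph{Incompressibility estimates for the Laughlin phase}, Comm. Math. Phys. 336 (2015).

\bibitem{RY2} N. Rougerie and J. Yngvason, \emph{The Laughlin liquid in an external potential}, Lett. Math. Phys. 108 (2018).

\bibitem{SZ} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. 200 (1999).

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958).

\bibitem{Thoma} E. Thoma, \emph{Overcrowding and separation estimates for the Coulomb gas}, Comm. Pure Appl. Math. 77 (2024).

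\bibitem{ZH} S.-C. Zhang and J. Hu, \emph{A four-dimensional generalization of the quantum Hall effect}, Science 294 (2001).

\end{thebibliography}

\end{document}
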